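\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1.3in, bottom=1.3in, left=1in, right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{AppProposition}{Proposition}[section]
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\Dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\Dpst}{\mathbf{D}_{\mathrm{pst}}}
\newcommand{\Drig}{\mathbf{D}_{\mathrm{rig}}^{\dagger}}
\newcommand{\Ddif}{\mathbf{D}_{\mathrm{dif}}^{+,n}}
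\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\Si}{\mathrm{Si}}
\newcommand{\Kl}{\mathrm{Kl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\wt}{wt}

\title{A short proof of the smoothness of small parabolic eigenvarieties\\ for Siegel cuspforms of genus $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize
\paragraph{Abstract.} We give a short proof of the theorem of Manji--Th{\o}gersen--Wu that the small parabolic eigenvarieties for $\GSp_4$ are smooth at regular non-critical points whose adjoint Selmer group vanishes. Our argument needs no assumption at the bad primes, and it shows that the weight map is \'etale. A rank argument lifts certain periods along any tangent vector to the fibre of the weight map. These periods force the dual exponential of the associated cohomology class to vanish. We also deduce an infinitesimal $R=\bbT$ theorem, after a necessary correction to the deformation problem.
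}

\tableofcontents

\section{Introduction}

\subsection{Background}

Eigenvarieties, of which the eigencurve of Coleman--Mazur (\cite{CM}) is the first example, carry families of Galois representations. A tangent vector at a classical point therefore gives a class in the cohomology of an adjoint representation. M.~Kisin (\cite{Kis}) showed that this class is constrained at $p$ by a crystalline period which varies along the eigencurve. J.~Bella\"iche and G.~Chenevier (\cite[Sect.~7.6]{BC}, see also \cite{Che11}) carried the idea over to unitary groups, relating smoothness at non-critical points to the vanishing of an adjoint Selmer group.

One may ask for finite slope only at the Hecke operators belonging to a given parabolic subgroup. This leads to the eigenvarieties of Hill--Loeffler (\cite{HL}), Barrera Salazar--Williams (\cite{BSW}) and Breuil--Ding (\cite{BD}), called \emph{small} in \cite{Loe}. In \cite{MTW}, M.~Manji, F.~E.~Th{\o}gersen and J.-F.~Wu constructed such eigenvarieties for holomorphic Siegel cuspforms of genus $2$ and gave a criterion for their smoothness. Their route to it passes through $(\varphi,\Gamma)$-modules with $G$-structure, symplectic determinants, refined families, the representability of several deformation functors, and a potentially semistable version of Kisin's theorem. The purpose of this paper is to prove the criterion without these tools.

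\subsection{Smoothness of small parabolic eigenvarieties}

Let $P$ be the Siegel parabolic subgroup $P_{\Si}$ or the Klingen parabolic subgroup $P_{\Kl}$ of $\GSp_4$, and let $U_P$ be its Hecke operator at $p$. We write
\[
    \wt: \calE \rightarrow \calW
\]
for the cuspidal small parabolic eigenvariety $\calE^{\mathrm{cusp}}_{P,k_{\heartsuit}}$ of \cite[Sect.~4.5]{MTW} and its weight map. It is a reduced curve. Let $x\in\calE$ be the point of a cuspidal eigenform $f$ of weight $(k_1,k_2)$ with $k_1\geq k_2>2$, and let $\rho_f$ be its four-dimensional Galois representation. As in \cite{MTW}, we work under a local-global compatibility hypothesis at $p$ (Hypothesis~\ref{hyp}), which equips $\rho_f$ with a flag at $p$.

\begin{Theorem}[Theorem~\ref{thm:smooth}]\label{thm:intro}
    Suppose that
    \begin{itemize}
        \item $\rho_f$ is absolutely irreducible;
        \item its flag at $p$ is regular and non-critical (conditions {\normalfont (REG)} and {\normalfont (NCR)} of Sect.~\ref{sub:galois});
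        \item $H^1_g(\Q,\ad\rho_f)=0$.
    \end{itemize}
    Then $\wt$ is \'etale at $x$. In particular, $\calE$ is smooth at $x$.
\end{Theorem}

This contains \cite[Theorem~1.2.1]{MTW}. There, smoothness is asserted under the further assumptions that $k_2>3$ and that, at each bad prime $\ell\neq p$, inertia acts irreducibly and $p\nmid \ell^{12}-1$.

Here is the argument. A tangent vector to the fibre of $\wt$ gives a class $c\in H^1(\Q,\ad\rho_f)$. Its dual exponential is an endomorphism $\nu$ of the four-dimensional space $\DdR(\rho_f)$, and $c$ lies in $H^1_g$ if $\nu=0$. A matrix over a reduced ring that vanishes at a dense set of points is zero, and this remark lets us lift two kinds of periods along the tangent vector. The first is the crystalline period with eigenvalue $U_P$; it forces $\nu$ to preserve the flag. The second kind consists of the de Rham periods within each block of Hodge--Tate weights that move together on $\calW$; they force $\nu$ to carry each block of the Hodge filtration into the next. Non-criticality says that the flag and the Hodge filtration are transverse, so $\nu=0$. At no stage do we deform the flag or construct a sub-$(\varphi,\Gamma)$-module.

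\begin{Remark}
    The ingredients have well-known sources, and our contribution is the short way of combining them. The passage from tangent vectors to Selmer classes is that of \cite{Kis,BC}. Interpolating a crystalline period through the finiteness of $(\varphi,\Gamma)$-cohomology is an idea of Kedlaya--Pottharst--Xiao (\cite{KPX}); see also Bergdall (\cite{Bergdall}). De Rham periods in a bounded range of weights were interpolated by Shah (\cite{Shah}) and Bellovin (\cite{Bellovin}), whose results cover the de Rham case of Proposition~\ref{prop:lift}. Ding (\cite{Ding}) applied such results to eigenvarieties. The operator $\nu$ is essentially Fontaine's nilpotent operator (\cite{Fon}). Its position relative to two flags underlies the local models of Breuil--Hellmann--Schraen (\cite{BHS}) and, for parabolic subgroups, of Breuil--Ding (\cite{BD}). The latter paper, which deforms the whole flag of $(\varphi,\Gamma)$-modules, is the closest analogue for unitary groups.
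\end{Remark}

\begin{Remark}
    In \cite[Theorem~5.3.4]{MTW}, smoothness comes with an isomorphism between $\widehat{\calO}_{\calE,x}$ and a deformation ring. We prove such an isomorphism in Corollary~\ref{cor:RT}, but for a corrected deformation problem. The problem in \cite{MTW} constrains only the flag and the Sen weights, and we show in Appendix~\ref{app} that its tangent space has dimension at least $2$. A partial de Rham condition has to be added, as in \cite{BD}. The results of \cite{MTW} on Saito--Kurokawa points do not depend on the smoothness theorem and are not treated here.
\end{Remark}

\subsection{Organisation of the paper}

Sect.~\ref{sec:periods} recalls the results from $p$-adic Hodge theory that we use and proves two statements on lifting periods. In Sect.~\ref{sec:def} we define small deformations and show that they are rigid once the weight is fixed. In Sect.~\ref{sec:eigen} we check that the eigenvariety produces small deformations, and Theorem~\ref{thm:intro} follows. Its proof uses neither Sect.~\ref{sub:RT} nor the appendix. From \cite{MTW} it takes only the construction of $\calE$ and the hypotheses.

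\subsection*{Conventions}

\begin{itemize}
    \item The prime $p$ is odd, and $L$ is a sufficiently large finite extension of $\Q_p$. We base change $\calE$ and $\calW$ to $L$, which affects neither reducedness nor \'etaleness. The residue field at a point $z$ is $L_z$.
    \item We write $\Ar_L$ for the category of local artinian $L$-algebras with residue field $L$, and $L[\epsilon]$ for the dual numbers.
    \item We put $K_n=\Q_p(\mu_{p^n})$, $K_\infty=\bigcup_n K_n$ and $\Gamma=\Gal(K_\infty/\Q_p)$.
    \item The Hodge--Tate weights of a de Rham representation are the jumps of its Hodge filtration. Thus the cyclotomic character $\chi$ has weight $-1$. We write $W(j)=W\otimes\chi^j$. Functors of $p$-adic Hodge theory are applied to global representations after restriction to $\Gal_{\Q_p}$.
\end{itemize}

\section{Periods in families}\label{sec:periods}

The goal of this section is to give a criterion for periods to lift along a family, and to see what such a lift says about a first-order deformation.

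\subsection{Review of \texorpdfstring{$p$}{p}-adic Hodge theory}

Let $B$ be a finite-dimensional $L$-algebra and $W$ a finite $B$-module with a continuous linear action of $\Gal_{\Q_p}$. For $u\in B^\times$ and integers $a<b$, put $\BdR^{[a,b)}=t^a\BdR^+/t^b\BdR^+$ and
\[
    \Per_u(W)=\Drig(W)^{\Gamma=1,\,\varphi=u}, \qquad
    \Per_{[a,b)}(W)=\big(\BdR^{[a,b)}\otimes_{\Q_p}W\big)^{\Gal_{\Q_p}}.
\]
We also allow $b=\infty$, with $t^\infty=0$. Both functors are left exact. We shall use the following standard results.

\begin{Theorem}\label{thm:review}
    Let $W$ be a representation of $\Gal_{\Q_p}$ over $L$.
    \begin{enumerate}
        \item[(i)] We have $\Dcris(W)=\Drig(W)[1/t]^{\Gamma}$, compatibly with $\varphi$. If $W$ is de Rham with weights $\geq 0$, then $\Dcris(W)=\Drig(W)^{\Gamma}$.
        \item[(ii)] If $W$ is de Rham and $a<b\leq\infty$, then $\Per_{[a,b)}(W)=\Fil^a\DdR(W)/\Fil^b\DdR(W)$. The map $v\mapsto v\log\chi$ is an isomorphism from this space onto $H^1(\Q_p,\BdR^{[a,b)}\otimes W)$.
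    \end{enumerate}
    Now let $A$ be an affinoid $L$-algebra and $W$ a finite free $A$-module with a continuous linear action of $\Gal_{\Q_p}$. Write $W_B=W\otimes_AB$.
    \begin{enumerate}
        \item[(iii)] There is a $(\varphi,\Gamma)$-module $\Drig(W)$ over the Robba ring of $A$ whose formation commutes with base change. The Herr complex of any $(\varphi,\Gamma)$-module over this ring is quasi-isomorphic to a complex of finite projective $A$-modules in degrees $[0,2]$, and its formation commutes with derived base change to any affinoid $A$-algebra.
        \item[(iv)] For $n$ large, localising $\Drig(W)$ at $\zeta_{p^n}-1$ gives a finite projective $(K_n\otimes_{\Q_p}A)[\![t]\!]$-module $\Ddif(W)$ with a continuous semilinear $\Gamma$-action. Put $\Delta=t^a\Ddif(W)/t^b\Ddif(W)$ for integers $a<b$. If $B$ is an $A$-algebra of finite dimension over $L$, then $K_\infty\otimes_{K_n}(\Delta\otimes_AB)$ is naturally the space of $\Gamma$-finite vectors in $(\BdR^{[a,b)}\otimes W_B)^{\Gal_{K_\infty}}$.
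    \end{enumerate}
\end{Theorem}
\begin{proof}
    For (i), see \cite[Th\'eor\`eme~3.6]{Ber} and its proof. For (ii), see \cite[Chapter~II, Sect.~1.2]{Kato}; a basis of $\DdR(W)$ adapted to the filtration reduces it to Tate's computation of the cohomology of $\mathbf{C}_p(j)$. For (iii), see \cite{BeCo} and \cite[Theorems~2.2.17, 4.4.3 and 4.4.5]{KPX}. The module in (iv) is constructed in \cite[Sect.~4]{BeCo} (see also \cite[Sect.~2.2]{Bellovin}), and its specialisations are identified in \cite[Th\'eor\`eme~3.6]{Fon} and \cite[Sect.~5.3]{Ber}.
\end{proof}

\subsection{Lifting periods}

\begin{Proposition}\label{prop:lift}
    Let $A$ be a reduced affinoid $L$-algebra, $x\in\Sp A$ an $L$-point and $Z\subset \Sp A$ a Zariski dense subset. Let $W$ be a finite free $A$-module with a continuous linear action of $\Gal_{\Q_p}$. Let $\Per$ be either $\Per_u$ with $u\in A^\times$, or $\Per_{[a,b)}$ with $b<\infty$. Assume that
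    \[
        \dim_{L_z}\Per(W_z)\geq\dim_L\Per(W_x)\quad\text{for all } z\in Z.
    \]
    Then $\Per(W_B)\rightarrow\Per(W_x)$ is surjective for every $B\in\Ar_L$ and every map $A\rightarrow B$ lifting $x$.
\end{Proposition}
\begin{proof}
    \textbf{Step 1.} We may replace $\Per(W_B)$ by $\ker(d\otimes_AB)$, for a map $d$ of finite projective $A$-modules.

    In this step, $B$ is any $A$-algebra of finite dimension over $L$. For $\Per_u$, apply Theorem~\ref{thm:review} (iii) to $\Drig(W)$ with $\varphi$ replaced by $u^{-1}\varphi$. If $d$ is the first differential of the resulting complex, then $\Per_u(W_B)=\ker(d\otimes B)$, naturally in $B$.

    For $\Per_{[a,b)}$, let $d$ be the endomorphism $\log\gamma/\log\chi(\gamma)$ of $\Delta$, for $\gamma\neq1$ close to $1$ in $\Gamma$. It is $K_n\otimes A$-linear. A $\Gamma$-finite vector is killed by the Lie algebra of $\Gamma$ exactly when its stabiliser is open. Theorem~\ref{thm:review} (iv) and Galois descent therefore give
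    \[
        K_\infty\otimes_{K_n}\ker(d\otimes B)=\bigcup_j\big(\BdR^{[a,b)}\otimes W_B\big)^{\Gal_{K_j}}=K_\infty\otimes_{\Q_p}\Per_{[a,b)}(W_B),
    \]
    naturally in $B$. Passing to $\ker(d\otimes B)$ thus multiplies all dimensions by $[K_n:\Q_p]$ and does not affect surjectivity.

    \smallskip
    \noindent\textbf{Step 2.} The kernel of $d(x)$ lifts.

    On a Zariski open neighbourhood of $x$, choose bases in which
    \[
        d=\begin{pmatrix}1&0\\0&d'\end{pmatrix}\quad\text{with}\quad d'(x)=0.
    \]
    The assumption on dimensions forces $d'(z)=0$ for all $z\in Z$ in this neighbourhood. Since $A$ is reduced and $Z$ is dense, $d'=0$. Hence $\ker(d\otimes B)\rightarrow\ker d(x)$ is surjective.
\end{proof}

\subsection{The dual exponential of a first-order deformation}

Let $Y$ be a de Rham representation over $L$ and $c\in H^1(\Q_p,Y)$. By Theorem~\ref{thm:review} (ii), there is a unique element $\exp^*(c)\in\Fil^0\DdR(Y)$ such that
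\[
    c=\exp^*(c)\log\chi\quad\text{in } H^1(\Q_p,\BdR^+\otimes Y).
\]
This is Kato's dual exponential. It is functorial in $Y$.

\begin{Lemma}\label{lem:nu}
    Let $W$ be a de Rham representation over $L$ and $c$ a cocycle with values in $\End W$. Let $\widetilde W$ be $W\otimes_LL[\epsilon]$, with $\sigma\in\Gal_{\Q_p}$ acting by $(1+\epsilon c(\sigma))\sigma$. Put $\nu=\exp^*(c)\in\Fil^0\End\DdR(W)$, and let $a<b\leq\infty$. If $v\in\Per_{[a,b)}(W)$ lifts to $\Per_{[a,b)}(\widetilde W)$, then $\nu v=0$.
\end{Lemma}
\begin{proof}
    If $v+\epsilon v'$ is invariant, then $c(\sigma)v=v'-\sigma v'$. Write $c(\sigma)=\nu\log\chi(\sigma)+\sigma(\beta)-\beta$ with $\beta\in\BdR^+\otimes\End W$. Then $\nu v\log\chi(\sigma)=(1-\sigma)(v'+\beta v)$ is a coboundary, so $\nu v=0$ by Theorem~\ref{thm:review} (ii).
\end{proof}

\section{Deformation problems}\label{sec:def}

In this section, we state the assumptions on $\rho_f$ precisely and prove the rigidity statement on which the main theorem rests.

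\subsection{Galois representations and flags at \texorpdfstring{$p$}{p}}\label{sub:galois}

Fix the level as in \cite[Sect.~5]{MTW}, and let $S$ be the set of bad primes together with $2$ and $p$. A cuspidal eigenform $g$ of weight $(k_1,k_2)$, with $k_1\geq k_2>2$, has a semisimple Galois representation $\rho_g:\Gal_{\Q,S}\rightarrow\GSp_4(\overline{\Q}_p)$ (\cite{Tay,Lau,Wei}). For $\ell\notin S$, the Satake isomorphism identifies the spherical Hecke algebra at $\ell$ over $\Q_p$ with the ring of conjugation-invariant regular functions on $\GSp_4$, and the eigensystem of $g$ is evaluation at $\rho_g(\Frob_\ell)$. At $p$, the representation $\rho_g$ is de Rham with weights
\[
    0<k_2-2<k_1-1<k_1+k_2-3.
\]

From now on, $k=(k_1,k_2)$ is the weight of $f$ and $\rho=\rho_f$, which we take to be defined over $L$. We define integers $m$ and $e$, weights $k[n]\in\calW$ for $n\geq0$, and blocks $J_s$ of Hodge--Tate weights as follows:
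\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c}
    P & m & e & k[n] & J_0 & J_1 & J_2\\ \hline
    P_{\Si} & 1 & 0 & (k_1+n,k_2+n) & \{0\} & \{k_2-2,\ k_1-1\} & \{k_1+k_2-3\}\\
    P_{\Kl} & 2 & k_2-2 & (k_1+n,k_2) & \{0,\ k_2-2\} & \{k_1-1,\ k_1+k_2-3\} & \text{none}
\end{array}
\]
Replacing $k$ by $k[n]$ translates $J_s$ by $sn$. It does not change $e$, which is the smallest weight of $\bigwedge^m\rho$. We put $a_s=\min J_s$ and $b_s=1+\max J_s$.

The following is the part of \cite[Hypothesis~1]{MTW} that we need (see also Remark~\ref{rem:ramified}). It is assumed throughout.

\begin{Hypothesis}\label{hyp}
    Let $g$ be a cuspidal eigenform of weight $k[n]$, $n\geq0$, with $U_P$-eigenvalue $u_g\neq0$. Then $\Dpst(\rho_g)$ has an isotropic $(\varphi,N,\Gal_{\Q_p})$-submodule $M_g$ of rank $m$ whose determinant is crystalline with Frobenius eigenvalue $p^eu_g$.
\end{Hypothesis}

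The weights of $(\bigwedge^m\rho_g)(e)$ are non-negative. Hence Theorem~\ref{thm:review} (i) gives
\begin{equation}\label{eq:period}
    \Per_{u_g}\big((\textstyle\bigwedge^m\rho_g)(e)\big)=\Dcris\big((\textstyle\bigwedge^m\rho_g)(e)\big)^{\varphi=u_g}\neq0.
\end{equation}

Let $D=\DdR(\rho)$ and let $N_0\subset D$ be the subspace corresponding to $M_f$. The \emph{flag} of $f$ is
\[
    N_0\subset N_1=N_0^\perp\subset N_2=D\quad\text{if }P=P_{\Si},\qquad
    N_0\subset N_1=D\quad\text{if }P=P_{\Kl}.
\]
Consider the following conditions, which are implied by ($P^\vee$-REG) and ($P^\vee$-NCR) of \cite[Sect.~3.4]{MTW}.
\begin{itemize}
    \item (REG) The Frobenius eigenvalue $p^eu_f$ has algebraic multiplicity one on $\bigwedge^m\Dpst(\rho)$.
    \item (NCR) Each $N_s$ is a complement to some step of the Hodge filtration of $D$.
\end{itemize}
Counting dimensions, we may rewrite (NCR) as
\begin{equation}\label{eq:NCR}
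    D=N_s\oplus\Fil^{b_s}D\quad\text{for all }s.
\end{equation}
Finally, $\ad\rho$ is the Lie algebra $\mathfrak{gsp}_4(L)$ with the adjoint action, and
\[
    H^1_g(\Q,\ad\rho)=\ker\big(H^1(\Gal_{\Q,S},\ad\rho)\rightarrow H^1(\Q_p,\BdR\otimes\ad\rho)\big).
\]
As in \cite[Sect.~5.3]{MTW}, this group involves no condition at the primes of $S\smallsetminus\{p\}$.

\subsection{Small deformations}

\begin{Definition}\label{def:small}
    Let $B\in\Ar_L$. A \textbf{triple} $(\rho_B,w,u)$ over $B$ consists of a deformation $\rho_B:\Gal_{\Q,S}\rightarrow\GSp_4(B)$ of $\rho$, an element $w\in\frakm_B$ and a lift $u\in B$ of $u_f$. Put $\eta=\exp(w\log\chi)$. The triple is \textbf{small} if the following reduction maps are surjective:
    \begin{enumerate}
        \item[(a)] $\Per_u\big((\bigwedge^m\rho_B)(e)\big)\rightarrow\Per_{u_f}\big((\bigwedge^m\rho)(e)\big)$;
        \item[(b)] $\Per_{[a_s,b_s)}(\rho_B\otimes\eta^s)\rightarrow\Per_{[a_s,b_s)}(\rho)$, for every $s$.
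    \end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:rigid}
    Assume {\normalfont (REG)}, {\normalfont (NCR)} and $H^1_g(\Q,\ad\rho)=0$. If $(\widetilde\rho,0,u)$ is a small triple over $L[\epsilon]$, then $\widetilde\rho$ is the trivial deformation and $u=u_f$.
\end{Proposition}
\begin{proof}
    Write $\widetilde\rho=(1+\epsilon c)\rho$, where $c$ is a cocycle with values in $\ad\rho$, and put
    \[
        \nu=\exp^*(c|_{\Gal_{\Q_p}})\in\DdR(\ad\rho)=\mathfrak{gsp}(D).
    \]
    Let $W=(\bigwedge^m\rho)(e)$ and $\widetilde W=(\bigwedge^m\widetilde\rho)(e)$. We identify the vector spaces $\DdR(W)$ and $\bigwedge^mD$. By functoriality, the operator attached to $\widetilde W$ in Lemma~\ref{lem:nu} is $\nu$, acting on $\bigwedge^mD$ as a derivation.

    \smallskip
    \noindent\textbf{Step 1.} We have $\nu(\Fil^{a_s}D)\subset\Fil^{b_s}D$ for all $s$.

    Since $\eta=1$, condition (b) and Lemma~\ref{lem:nu} show that $\nu$ kills $\Per_{[a_s,b_s)}(\rho)=\Fil^{a_s}D/\Fil^{b_s}D$.

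    \smallskip
    \noindent\textbf{Step 2.} We have $\nu(N_s)\subset N_s$ for all $s$.

    By Hypothesis~\ref{hyp} and \eqref{eq:period}, some $v\in\Per_{u_f}(W)$ spans $\bigwedge^mN_0$. By condition (a), it lifts to an element of $\Dcris(\widetilde W)$, which lies in $\Per_{[a,\infty)}(\widetilde W)$ for $a\ll0$. Hence $\nu v=0$ by Lemma~\ref{lem:nu}. For $y\in N_0$, applying $\nu$ to $v\wedge y=0$ gives $v\wedge\nu y=0$, that is, $\nu y\in N_0$. Since $\nu\in\mathfrak{gsp}(D)$, it also preserves $N_0^\perp$.

    \smallskip
    \noindent\textbf{Step 3.} The triple is trivial.

    By \eqref{eq:NCR}, we have $\Fil^{a_s}D=(N_s\cap\Fil^{a_s}D)\oplus\Fil^{b_s}D$. Here $\Fil^{b_s}D$ is $\Fil^{a_{s+1}}D$, or zero for the last block. Thus $D$ is the sum of the subspaces $N_s\cap\Fil^{a_s}D$. By the first two steps,
    \[
        \nu(N_s\cap\Fil^{a_s}D)\subset N_s\cap\Fil^{b_s}D=0.
    \]
    So $\nu=0$. The class of $c$ therefore lies in $H^1_g(\Q,\ad\rho)=0$, and $\widetilde\rho$ is trivial.

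    Write $u=u_f+\epsilon u'$. The lift of $v$ given by (a) now has the form $v+\epsilon v'$ with $v'\in\Dcris(W)$, and $(\varphi-u_f)v'=u'v$. By (REG), $u_f$ is a simple root of the characteristic polynomial of $\varphi$ on $\Dcris(W)$. Hence $u'=0$.
\end{proof}

\section{Local geometry of small parabolic eigenvarieties}\label{sec:eigen}

We now show that infinitesimal neighbourhoods of $x$ carry small triples, and deduce the main theorem. In this section $\rho$ is absolutely irreducible as a four-dimensional representation.

\subsection{The family of Galois representations near \texorpdfstring{$x$}{x}}

The two lemmas below are standard. We include their proofs to show what is required of $\calE$.

Let $\kappa:\Z_p^\times\rightarrow\calO(\calW)^\times$ be the universal character, normalised to specialise to $y\mapsto y^n$ at $k[n]$. Its derivative $w$ at $1$ is a local parameter of $\calW$ at $k$, and $\kappa=\exp(w\log)$ on every infinitesimal neighbourhood of $k$.

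We recall how $\calE$ is defined near $x$. Over a small closed disc $\calU=\Sp R\subset\calW$ around $k$, and for a suitable $h$, the cuspidal overconvergent cohomology of slope $\leq h$ is computed by a complex $C^0\rightarrow C^1\rightarrow\cdots$ of finite projective $R$-modules, compatibly with specialisation of the weight. Let $H$ be its cohomology in degree $0$. The spherical Hecke operators outside $S$, together with $U_P^{\pm1}$, generate an $R$-subalgebra of $\End_R(H)$. The spectrum of its reduced quotient is a neighbourhood of $x$ in $\calE$.

\begin{Lemma}\label{lem:nbhd}
    The point $x$ has a basis of affinoid neighbourhoods $\Sp A$ with the following properties.
    \begin{enumerate}
        \item[(i)] The ring $A$ is reduced, and is generated over $R$ by the spherical Hecke operators and $U_P^{\pm1}$. Every irreducible component of $\Sp A$ is a curve through $x$.
        \item[(ii)] The set $Z\subset\Sp A$ of classical points of weight $k[n]$, for varying $n\geq0$, is Zariski dense.
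    \end{enumerate}
\end{Lemma}
\begin{proof}
    As $H\subset C^0$ is torsion-free, the Hecke algebra and its reduced quotient are finite and torsion-free over $R$. Once $\calU$ is small enough, the connected component $\Sp A$ containing $x$ has no other point above $k$. These components form a basis of neighbourhoods as $\calU$ shrinks. Every irreducible component of $\Sp A$ is finite and surjective over $\calU$, which gives (i).

    Since $C^0/H\subset C^1$ is torsion-free, the fibre of $H$ at $k[n]$ embeds in the space of overconvergent cuspforms of that weight and of slope $\leq h$. Such forms are classical if $h<k_2+n-3$ in the Siegel case (\cite[Th\'eor\`eme~1.2]{Pil11}), and if $h<k_1+n-k_2+1$ in the Klingen case (\cite[Corollary~14.7.1]{Pil20}). So all points above $k[n]$ are classical for $n$ large. The disc $\calU$ contains infinitely many $k[n]$. Hence $Z$ meets each irreducible component in an infinite set, which gives (ii).
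\end{proof}

\begin{Lemma}\label{lem:family}
    For a small enough neighbourhood as above, there is a continuous lift $\rho_A:\Gal_{\Q,S}\rightarrow\GSp_4(A)$ of $\rho$ whose specialisation at each $z\in Z$ is the Galois representation $\rho_z$ of that point.
\end{Lemma}
\begin{proof}
    Let $\calE'$ be the union of the irreducible components of $\calE$ through $x$, in which $Z$ is Zariski dense. The trace and the similitude of $\rho_z(\Frob_\ell)$ are the values at $z$ of integral Hecke operators. These lie in the ring of power-bounded functions on $\calE'$, which is compact (\cite[Lemma~7.2.11]{BC}). By \cite[Proposition~7.1.1]{Che04}, the traces and similitudes of the $\rho_z$ are thus interpolated by a continuous pseudocharacter $T$ and a continuous character $\varsigma$. We have $T(\sigma)=\varsigma(\sigma)T(\sigma^{-1})$, since this holds on $Z$.

    The local ring $\calO=\calO_{\calE,x}$ is henselian and $\rho$ is absolutely irreducible. So $T$ is the trace of a representation $\rho_{\calO}$ on $\calO^4$, unique up to isomorphism (\cite{Nys,Rou}). By uniqueness, $\rho_{\calO}\cong\rho_{\calO}^\vee\otimes\varsigma$. The resulting perfect pairing is unique up to a scalar, because the image of $\rho_{\calO}$ spans $M_4(\calO)$. It is therefore symmetric or alternating, and reduction at $x$ shows that it is alternating. Thus we may take $\rho_{\calO}$ to be a lift of $\rho$ with values in $\GSp_4(\calO)$.

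    Choose $\sigma_1,\dots,\sigma_{16}$ whose images form a basis of $M_4(\calO)$, and let $(y_i)$ be the dual basis for the trace form. Then
    \[
        \rho_{\calO}(\sigma)=\sum_iT(\sigma\sigma_i)\,y_i.
    \]
    Shrink $\Sp A$ so that all $y_i$ lie in $M_4(A)$; note that $A\subset\calO$ by Lemma~\ref{lem:nbhd} (i). The formula then defines a continuous representation $\rho_A$. The $\rho_A(\sigma_i)$ form a basis of $M_4(A)$, being dual to the $y_i$. So every specialisation of $\rho_A$ is absolutely irreducible, and is determined by its trace.
\end{proof}

\begin{Proposition}\label{prop:small}
    Assume {\normalfont (REG)}. For every $B\in\Ar_L$ and every map $A\rightarrow B$ lifting $x$, the image of $(\rho_A,w,U_P)$ is a small triple over $B$.
\end{Proposition}
\begin{proof}
    For condition (a), apply Proposition~\ref{prop:lift} to $W=(\bigwedge^m\rho_A)(e)$ and $\Per_{U_P}$. The period space has dimension at least $1$ at each $z\in Z$ by \eqref{eq:period}, and dimension $1$ at $x$ by (REG).

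    For condition (b), apply it to $W=\rho_A\otimes(\kappa\circ\chi)^s$ and $\Per_{[a_s,b_s)}$. If $z\in Z$ has weight $k[n]$, then $W_z=\rho_z(sn)$ is de Rham and its weights include $J_s$. By Theorem~\ref{thm:review} (ii), the period space has dimension at least $\#J_s$ at $z$, and dimension $\#J_s$ at $x$.
\end{proof}

\subsection{Adjoint Selmer groups and smoothness}

\begin{Theorem}\label{thm:smooth}
    Assume that $\rho$ is absolutely irreducible, that {\normalfont (REG)} and {\normalfont (NCR)} hold, and that $H^1_g(\Q,\ad\rho)=0$. Then $\widehat{\calO}_{\calE,x}=L[\![w]\!]$. In other words, $\wt$ is \'etale at $x$, and so $\calE$ is smooth at $x$.
\end{Theorem}
\begin{proof}
    Let $\theta:A\rightarrow L[\epsilon]$ be a tangent vector at $x$ with $\theta(w)=0$, so that $\theta(R)\subset L$. By Propositions~\ref{prop:small} and~\ref{prop:rigid}, the deformation $\theta\circ\rho_A$ is trivial and $\theta(U_P)\in L$. Each spherical Hecke operator is a conjugation-invariant function of some $\rho_A(\Frob_\ell)$, since this holds on $Z$. Its image under $\theta$ thus lies in $L$ as well. By Lemma~\ref{lem:nbhd} (i), $\theta(A)\subset L$, so the tangent vector is zero.

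    Hence $w$ generates the maximal ideal of $\widehat{\calO}_{\calE,x}$, and $L[\![w]\!]\rightarrow\widehat{\calO}_{\calE,x}$ is surjective. It is injective because the target has dimension $1$.
\end{proof}

\begin{Remark}\label{rem:ramified}
    In \cite[Hypothesis~1]{MTW} the Frobenius eigenvalue is taken on $\Dpst$, and $\det M_g$ is then treated as crystalline (see the character $\delta_1$ in the proof of \cite[Lemma~3.4.3]{MTW}). One may also let inertia act on $\det M_g$ through a character $\psi_g$ of finite order, taking the eigenvalue on the crystalline module over $K_j$ for $j$ large. Indeed, the fields $L_z$ for $z\in Z$ have bounded degree, and the values of $\psi_z$ have degree at most $6$ over $L_z\Q_p^{\mathrm{unr}}$. So the $p$-part of the order of $\psi_z$ is bounded, and a single $j$ serves for all $z\in Z$. Parts (i)--(iii) of Theorem~\ref{thm:review} hold over $K_j$. The proofs then apply with $\Gal(K_\infty/K_j)$ in place of $\Gamma$ in the definition of $\Per_u$.
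\end{Remark}

\subsection{An infinitesimal \texorpdfstring{$R=\bbT$}{R=T} theorem}\label{sub:RT}

Let $R_\rho$ be the universal $\GSp_4$-deformation ring of $\rho$ on $\Ar_L$. The functor of all triples is pro-represented by the complete noetherian local ring $\widetilde R=R_\rho[\![w,u-u_f]\!]$. The next lemma is an instance of Ramakrishna's argument (\cite{Ram}).

\begin{Lemma}
    The functor of small triples is pro-represented by a quotient $R^{\mathrm{small}}$ of $\widetilde R$.
\end{Lemma}
\begin{proof}
    Each condition in Definition~\ref{def:small} involves a functor $\Per$ and a representation $W$ over $\widetilde R$. For an $\widetilde R$-module $X$ of finite length, put $F(X)=\Per(W\otimes_{\widetilde R}X)$, and let $r=\dim_LF(L)$. Since $F$ is left exact, $\dim_LF(X)\leq r\dim_LX$. Call $X$ \emph{good} if equality holds for each of the functors $F$. Submodules, quotients and finite direct sums of good modules are good.

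    A triple over $B$ is small if and only if $B$ is good. Indeed, if $B$ is good, counting dimensions in $0\rightarrow F(\frakm_B)\rightarrow F(B)\rightarrow F(L)$ shows that the last map is surjective. Conversely, lifts to $F(B)$ of a basis of $F(L)$ define a natural map $X^r\rightarrow F(X)$ on finite $B$-modules. It is injective for $X=L$, and hence for all $X$ by induction on the length. So $B$ is good.

    Moreover, $B$ is good if and only if the image $B'$ of $\widetilde R$ in $B$ is good, because $B'\subset B$ and $B$ is a quotient of a finite direct sum of copies of $B'$. Each $\widetilde R/\frakm_{\widetilde R}^j$ has a largest good quotient, and we take $R^{\mathrm{small}}$ to be the inverse limit of these quotients.
\end{proof}

\begin{Corollary}\label{cor:RT}
    Under the assumptions of Theorem~\ref{thm:smooth}, there is a canonical isomorphism $R^{\mathrm{small}}\cong\widehat{\calO}_{\calE,x}$.
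\end{Corollary}
\begin{proof}
    Proposition~\ref{prop:small} gives maps $L[\![w]\!]\rightarrow R^{\mathrm{small}}\rightarrow\widehat{\calO}_{\calE,x}$. The first is surjective by Proposition~\ref{prop:rigid}, and the composite is an isomorphism by Theorem~\ref{thm:smooth}.
\end{proof}

\appendix

\section{A note on the de Rham condition}\label{app}

At $p$, the functor $\mathbf{Def}^{\mathrm{small}}_{\rho,\Fil_\bullet}$ of \cite[Sect.~3.4]{MTW} imposes two conditions. The first is that the induced flag of $\bigwedge^m\Drig(\rho)$ deforms; our condition (a) plays this role. The second concerns the Sen module only, and says that the Sen weights are $j+sw$, for $j\in J_s$ and some $w$. When $J_s$ has two elements, our condition (b) also asks that the deformation be de Rham, up to twist, in the range between them. We show that this cannot be omitted from Corollary~\ref{cor:RT}.

\begin{AppProposition}
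    Assume that $\rho$ is absolutely irreducible and satisfies {\normalfont (REG)}. There is a subspace of $H^1(\Gal_{\Q,S},\ad\rho)$ of dimension at least $2$ along each of whose classes the flag of $\Drig(\rho)$ deforms and the Sen weights are $j+sw$ $(j\in J_s)$ for some $w\in\epsilon L$.
\end{AppProposition}
\begin{proof}
    Write $h^i=\dim_LH^i$. Let $\D_0\subset\D=\Drig(\rho)$ be the saturated submodule corresponding to $M_f$, and let $\mathfrak{p}\subset\mathfrak{g}=\Drig(\ad\rho)$ be its stabiliser, which has rank $8$. The quotient $\mathfrak{g}/\mathfrak{p}$ embeds in $\Hom(\bigwedge^m\D_0,\bigwedge^m\D/\bigwedge^m\D_0)$, so $H^0(\mathfrak{g}/\mathfrak{p})=0$ by (REG). Hence $H^0(\mathfrak{p})=H^0(\Q_p,\ad\rho)$, and $H^1(\mathfrak{p})$ is a subspace of $H^1(\Q_p,\ad\rho)$. The flag deforms along its classes. The Euler characteristic formula $h^0-h^1+h^2=-\mathrm{rank}$ of \cite{Liu} gives
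    \[
        h^1(\mathfrak{p})\geq8+h^0(\Q_p,\ad\rho).
    \]
    The derivative of the Sen weights is a linear map to a Cartan subalgebra of $\mathfrak{gsp}_4$, which has dimension $3$. Requiring it to lie on the prescribed line cuts out a subspace $\mathcal{L}_p\subset H^1(\mathfrak{p})$ with $\dim\mathcal{L}_p\geq6+h^0(\Q_p,\ad\rho)$.

    Put $\mathcal{L}_v=H^1(\Q_v,\ad\rho)$ at the other places $v\in S\cup\{\infty\}$. By the Greenberg--Wiles formula (see \cite[Sect.~2]{Bel}), the Selmer group defined by the $\mathcal{L}_v$ has dimension at least
    \[
        h^0(\Q,\ad\rho)-h^0(\Q,\ad\rho(1))+\sum_{v\in S\cup\{\infty\}}\big(\dim\mathcal{L}_v-h^0(\Q_v,\ad\rho)\big).
    \]
    The first two terms are $1$ and $0$, by irreducibility and because $\det\rho\neq\det(\rho(1))$. The terms at $\ell\neq p$ are non-negative. Complex conjugation has similitude $-1$, so its centraliser is a Siegel Levi subgroup and the term at $\infty$ is $-5$. The total is at least $1+6-5=2$.
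\end{proof}

Under the hypotheses of \cite[Theorem~5.3.4]{MTW}, the minimality conditions imposed there at the bad primes are vacuous (\cite[Lemma~3.4.1]{MTW}). The tangent space of $\mathbf{Def}^{\mathrm{small}}_{\rho,\Fil_\bullet}$ thus has dimension at least $2$, while that of $\calE$ at $x$ has dimension $1$. The discrepancy arises in the proof of \cite[Corollary~3.4.6]{MTW}, where a deformation with constant Sen weights is taken to be de Rham. Step~1 of Proposition~\ref{prop:rigid} supplies the missing constraint.

\end{document}
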